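\documentclass[pra,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\J}{{\cal J}}
\newcommand{\R}{{\cal R}}
\newcommand{\E}{{\cal E}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Exact transmission and ultimate single-photon response of a superconducting qubit array}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A weak probe transmitted through a cavity containing superconducting qubits reveals microwave photons through their Stark shift. Explicit formulas for this transmission are known for independent qubits and a few limiting signals. For arrays with a common Stark shift and arbitrary couplings, we express it through the normally ordered statistics of any stationary signal. For chaotic light with a Lorentzian spectrum we obtain a closed form valid at every coherence time, detuning and intensity. It contains a plateau of linewidths distinct from both the incoherent and the thermal limit. We then determine the largest response to one photon over all arrays with excitation-conserving interactions, whatever their size and disorder. With cavity linewidth $\gamma$ and qubit decoherence rate $\Gamma\le\gamma/2$, the change of transmission per unit photon flux is at most $(\gamma+2\Gamma)^2/(4\gamma^2\Gamma)$, and one qubit approaches this value. No flux and no quantum state of the signal can exceed it by more than a factor $8/7$. Such interactions therefore give no Heisenberg enhancement in this detection scheme.
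\end{abstract}

\maketitle

\section{Introduction}

A qubit coupled dispersively to a cavity registers photons without absorbing them \cite{Schuster}, a property now used in radiometry \cite{Wang} and in dark matter searches \cite{Dixit}. Navez, Balanov, Savel'ev and Zagoskin \cite{Navez} studied a continuous detector of this kind, in which an array of transmons is read out through the transmission of a weak probe. They calculated this transmission for independent qubits and three signals: coherent, monochromatic incoherent, and broadband thermal. They left open the crossover in which the coherence time of the signal is comparable to the cavity lifetime. They also left open the case of non-identical interacting qubits, which they expected to reach the Heisenberg limit.

The line shape of one qubit is known for a coherent drive \cite{Gambetta} and for white thermal noise, with or without such a drive \cite{Dykman,Clerk}. Signals of finite bandwidth have been modelled in experiments with squeezed light \cite{Kono} and with pulsed Lorentzian noise \cite{Wang}. For Gaussian networks of modes, the qubit coherence has been reduced to a matrix Riccati equation \cite{Miller}. We know of no closed solution for the crossover.

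For interacting arrays, numerical diagonalization with up to eight qubits shows a collective resonance that grows with their number \cite{Fistul}. Known limitations of photon--photon interactions concern particular media \cite{Gea,Fan} or the Kerr coefficient of independent emitters \cite{Jacobs}. They do not give the best response available from an arbitrary array.

In this work we answer both questions within the dispersive model of Ref.~\cite{Navez}. We first extend the transmission formula to any signal state and solve the crossover. We then optimize the response over all arrays. The main tool for this second part is an energy balance restricted to the times at which the cavity is occupied. It needs no assumption on the photon statistics.

Section \ref{sec:mod} presents the model, Section \ref{sec:res} the results and Section \ref{sec:conc} our conclusions. All derivations are given in the appendices.

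\section{Modelling}
\label{sec:mod}

We consider a symmetric two-port cavity of linewidth $\gamma$ containing $N$ qubits, and set $\hbar=1$. When the qubits are in their ground state, the cavity has the frequency $\omega_c$. In the frame rotating at this frequency its field obeys \cite{Gardiner}
\begin{equation}\label{langevin}
\partial_t\hat a=-\frac{\gamma}{2}\hat a+\sqrt{\gamma}\,\hat b(t),\qquad
\hat b=\frac{\hat b_++\hat b_-}{\sqrt2}.
\end{equation}
The signal arrives in the forward wave $\hat b_+$ and the backward wave $\hat b_-$ is empty. Throughout the paper, $\hat a(t)$ and $\hat n(t)=\hat a^\dagger(t)\hat a(t)$ denote the solution of this free equation.

The qubits may interact in any way that conserves their number of excitations. A weak probe of frequency $\omega_p$ then explores only the $N$ states with one excitation. On these states the Hamiltonian is $h+X\hat n$, where $h$ and $X$ are Hermitian $N\times N$ matrices. The array radiates into the line with a vector of amplitudes $v$. For the circuit of Ref.~\cite{Navez}, with couplings $g_j$, detunings $\Delta_j=\omega_j-\omega_c$ and a direct exchange $J_{jk}$ small compared to these detunings,
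\begin{gather}
h_{jk}=\omega_j\delta_{jk}+J_{jk}+\frac{g_jg_k}{2}\Big(\frac1{\Delta_j}+\frac1{\Delta_k}\Big),\nonumber\\
X_{jk}=2\chi_j\delta_{jk},\qquad v_j=\sqrt\gamma\,g_j/\Delta_j,
\end{gather}
where $\chi_j=g_j^2/\Delta_j$. The cavity-mediated exchange and the collective Purcell rate $\Gamma_P=v^\dagger v$ were neglected in the final formulas of Ref.~\cite{Navez}. We keep them, and we allow arbitrary $h$, $X$ and $v$.

Each qubit also relaxes at the rate $\Gamma_j$ and dephases at the rate $\Gamma_{\phi,j}$. We define
\begin{align}
A&=\tfrac12vv^\dagger+{\rm diag}(\Gamma_j/2+\Gamma_{\phi,j}),\nonumber\\
K_0&=A+i(h-\omega_p),
\end{align}
and denote by $\Gamma>0$ the smallest of the rates $\Gamma_j/2+\Gamma_{\phi,j}$.

As in Ref.~\cite{Navez}, the detunings $\Delta_j$ are much larger than the other rates, so that signal and probe occupy separate frequency bands. Appendix \ref{A} then gives
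\begin{gather}
S_{21}=S_{21}^{cv}+\frac12\int_0^\infty dt\,v^\dagger\langle\hat U(t,0)\rangle v,\label{S}\\
\partial_t\hat U(t,t')=-[K_0+iX\hat n(t)]\hat U(t,t'),\label{U}
\end{gather}
with $\hat U(t',t')=1$. The average is over the signal state. The background $S_{21}^{cv}=i\gamma/[2(\omega_p-\omega_c)+i\gamma]$ is independent of the signal. All the results below are consequences of Eqs.~(\ref{S}) and (\ref{U}).

\section{Results and discussions}
\label{sec:res}

\subsection{Setup}

We call a signal stationary if a time translation changes its state at most by a phase rotation of the field. This includes a coherent tone. The signal has a finite photon flux $\J$ and a normalized spectrum ${\cal S}(\nu)$, which may contain sharp lines. The frequency $\nu$ is counted from $\omega_c$. With $\zeta=\gamma/2-i\nu$, Eq.~(\ref{langevin}) gives the mean photon number
\begin{equation}\label{nbar}
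\bar n=\J\int d\nu\,\frac{\gamma\,{\cal S}(\nu)}{2|\zeta|^2}\le\frac{2\J}{\gamma}.
\end{equation}
We write $\delta S_{21}$ for the change of transmission caused by the signal.

\subsection{Arbitrary signal state}

Suppose that $X$ commutes with $K_0$. This holds for a common Stark shift $X=2\chi$, with any couplings and any disorder in frequencies and rates. It also holds in the approximation of independent qubits. Let $\Pi_\lambda$ project on the eigenvalue $\lambda$ of $X$, and put $\mu=\gamma/2+i\lambda$. We show in Appendix \ref{B} that, for every stationary signal,
\begin{gather}
S_{21}=S^{cv}_{21}+\frac12\sum_\lambda\int_0^\infty\!dt\,v^\dagger\Pi_\lambda e^{-K_0t}v\,F_\lambda(t),\label{SF}\\
F_\lambda(t)=\langle:e^{-\hat\Theta_t}:\rangle,\label{F}
\end{gather}
where the colons denote normal ordering and
\begin{align}\label{Theta}
\hat\Theta_t={}&i\lambda\int_0^tds\,\hat n(s)\nonumber\\
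&+\lambda^2\int_0^t\!ds\int_0^s\!ds'\,e^{-\mu(s-s')}\hat a^\dagger(s)\hat a(s').
\end{align}
Equation (\ref{F}) has the form of the generating function of photon counts \cite{Kelley}, with a complex kernel that contains the back-action of the qubit. For chaotic (phase-insensitive Gaussian) light it becomes an inverse determinant, as in the theory of full counting statistics \cite{Klich}.

For a resonant monochromatic signal, define
\begin{equation}
\theta(t)=\frac{i\lambda\gamma t}{2\mu}-\frac{\lambda^2}{\mu^2}(1-e^{-\mu t}).
\end{equation}
Then $F_\lambda=e^{-\bar n\theta}$ for coherent light and $F_\lambda=1/(1+\bar n\theta)$ for incoherent light, which are the cases solved in Refs.~\cite{Gambetta,Navez}.

For $N$ identical qubits without direct exchange, $v$ is an eigenvector of $K_0$. The array then acts as one qubit of frequency $\omega_j+N\chi$ and half-width $\Gamma+\Gamma_P/2$. Its response is proportional to $N$ only while $\Gamma_P\ll2\Gamma$.

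\subsection{Arbitrary coherence time and detuning}

We now take chaotic light with coherence time $\tau_c=1/\kappa$ and detuning $\delta$:
\begin{equation}
\langle\hat b_+^\dagger(0)\hat b_+(t)\rangle=\J e^{-i\delta t-\kappa|t|}.
\end{equation}
With $m=\kappa+i\delta$, the photon number is $\bar n=\J(\kappa+\gamma/2)/|m+\gamma/2|^2$. We introduce the quartic polynomial
\begin{equation}\label{quartic}
p(z)=(z-\tfrac\gamma2)(z-m^*)(z+m)(z+\mu)+i\lambda\gamma\J\kappa
\end{equation}
and the function
\begin{equation}\label{Y}
Y(t)=\oint\frac{dz}{2\pi i}\,\frac{(z+m)^2(z+\frac\gamma2)(z+\mu)}{p(z)}\,e^{zt}.
\end{equation}
The contour encloses all the roots, so that $Y$ is a sum of four exponentials when they are distinct. The result of Appendix \ref{C} is
\begin{equation}\label{closed}
F_\lambda(t)=\frac{2\gamma\kappa\,|m+\gamma/2|^2\,e^{(\gamma/2+m^*)t}}{\dot Y^2-Y\ddot Y}.
\end{equation}
Together with Eq.~(\ref{SF}), it gives the transmission for all values of $\tau_c$, $\delta$, $\lambda$ and $\J$. At fixed $\bar n$, the limits $\kappa\to0$ and $\kappa\to\infty$ are the incoherent and thermal signals.

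The bandwidth competes only with rates near the cavity resonance. The dependence on $\tau_c(\omega_p-\omega_c)$ found with the second-order master equation of Ref.~\cite{Navez} is absent from the exact solution.

Two roots $z_1,z_2$ of $p$ have a positive real part. At long times $F_\lambda\propto e^{-\Lambda t}$, with
\begin{equation}\label{Lambda}
\Lambda=z_1+z_2-\gamma/2-m^*.
\end{equation}
The real and imaginary parts of $\Lambda$ are the broadening and the shift of the narrowest line. For $\delta=0$, shifting the two roots to first order in $\bar n$ gives
\begin{equation}\label{Lambda1}
\Lambda=\bar n\,\frac{i\lambda\gamma}{\gamma+i\lambda}\,\frac{2\kappa+\gamma+i\lambda}{2\kappa+\gamma+2i\lambda}.
\end{equation}

\subsection{Well-resolved spectrum: $\lambda\gg\gamma,\kappa$}

For $\lambda\to\infty$ the spectrum separates into a comb, $F_\lambda=\sum_nF^{(n)}(t)e^{-in\lambda t}$. The line shapes $F^{(n)}$ are given in Eq.~(\ref{Fn}). Their weights are $\bar n^n/(\bar n+1)^{n+1}$ at every coherence time. Their decay is governed by the cubic equation
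\begin{equation}\label{cubic}
(z-\tfrac\gamma2)(z-m^*)(z+m)+\gamma\J\kappa=0,
\end{equation}
whose roots can be ordered as $\re z_1\ge\re z_2>0>\re z_3$. The long-time decay rate of line $n$ is
\begin{equation}\label{widths}
\Lambda_n=-\re z_3-\kappa+n\,(\gamma/2+\re z_2).
\end{equation}
Table \ref{tab} lists its limits. The third row is a plateau distinct from both regimes of Ref.~\cite{Navez}. On this plateau the noise is white for the cavity, but it does not reach the shifted resonance associated with the excited qubit. The broadening of the line $n=0$ is then half of the thermal value. There are thus two crossovers, at $\gamma\tau_c\sim1$ and at $\lambda\tau_c\sim1$. Equation (\ref{Lambda1}) displays the second one for a weak signal.

\begin{table}
\begin{tabular}{|c|c|}
\hline
Bandwidth & $\Lambda_n$\\
\hline
$\kappa=0$ & $n\gamma/2$\\
$(1+\bar n)\kappa\ll\gamma$ & $n\gamma/2+(n+1)\sqrt{\kappa^2+\bar n\gamma\kappa}-\kappa$\\
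$(1+\bar n)\gamma\ll\kappa\ll\lambda$ & $[(\bar n+1)n+\bar n/2]\gamma$\\
$\lambda\ll\kappa$ & $[(2\bar n+1)n+\bar n]\gamma$\\
\hline
\end{tabular}
\caption{Decay rates of the resolved lines at leading order, for $\delta=0$. The first and last rows are the known incoherent and thermal results \cite{Navez,Clerk}. The middle rows follow from Eq.~(\ref{widths}).}
\label{tab}
\end{table}

\subsection{Non-identical and interacting qubits}

We now drop the condition that $X$ commutes with $K_0$. When a stationary signal is attenuated to a small flux, Appendix \ref{D} gives
\begin{equation}\label{weak}
\delta S_{21}=\J\int d\nu\,\R(\nu){\cal S}(\nu)+o(\J),
\end{equation}
where, with $K=K_0+\zeta$,
\begin{equation}\label{R}
\R(\nu)=\frac{\gamma}{4|\zeta|^2}\,v^\dagger K_0^{-1}\big[K(K+iX)^{-1}K-K\big]K_0^{-1}v.
\end{equation}
The responsivity $\R$ also describes a true single photon. A wave packet of spectrum ${\cal S}$ produces a pulse of transmission whose area $\int dt\,\delta S_{21}(t)$ is exactly $\int d\nu\,\R{\cal S}$.

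For one qubit, with probe and signal both on resonance, Eq.~(\ref{R}) gives
\begin{gather}
|\R|=\frac{|\lambda|\,R_1(\Gamma_P)}{\sqrt{\lambda^2+(\Gamma+\Gamma_P/2+\gamma/2)^2}},\label{one}\\
R_1(\Gamma_P)=\frac{2\Gamma_P(\Gamma_P+2\Gamma+\gamma)}{\gamma(\Gamma_P+2\Gamma)^2}.
\end{gather}
Our central result is that no array does better. The following statements hold for all $N$, $h$, $X$, $\omega_p$ and $\nu$, and are proved in Appendix \ref{D}.
\begin{enumerate}
\item {\bf Fixed coupling.} If $\Gamma_P\le2\Gamma$, then
\begin{equation}\label{boundA}
|\R(\nu)|\le R_1(\Gamma_P).
\end{equation}
\item {\bf Any coupling.} For all $\Gamma_P$,
\begin{equation}\label{boundB}
|\R(\nu)|\le R_{\max}=
\begin{cases}
\dfrac{(\gamma+2\Gamma)^2}{4\gamma^2\Gamma},&\gamma\ge2\Gamma,\\[2mm]
2/\gamma,&\gamma\le2\Gamma.
\end{cases}
\end{equation}
\end{enumerate}
Both bounds are sharp. By Eq.~(\ref{one}), one qubit approaches the first for large $\lambda$. It approaches the second if in addition $\Gamma_P=2\Gamma(\gamma+2\Gamma)/(\gamma-2\Gamma)$ for $\gamma>2\Gamma$, or $\Gamma_P\to\infty$ for $\gamma\le2\Gamma$.

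The dispersive cavity geometry requires $\Gamma_P\ll\gamma$, and the two statements cover this whole domain. If the available $\Gamma_P$ is below $2\Gamma$, the first gives the optimum. If it is above, then $\Gamma\ll\gamma$, and the choice $\Gamma_P=2\Gamma$ already reaches $R_{\max}$ up to a relative correction smaller than $4\Gamma^2/\gamma^2$.

Additional qubits can therefore help to raise $\Gamma_P$ towards $2\Gamma$, and interactions can help to overcome disorder. Neither can raise the limit. As an example, take $\gamma/2\pi=5$\,MHz, $\Gamma/2\pi=25$\,kHz, $\chi/2\pi=10$\,MHz and $\Delta/2\pi=1$\,GHz. One qubit then has $\Gamma_P=2\Gamma$, and Eq.~(\ref{one}) gives more than $99\%$ of $R_{\max}\simeq1.6\,\mu$s.

\subsection{Arbitrary flux and photon statistics}

At finite flux, successive photons could cooperate through the excitation stored in the array, and the signal could be nonclassical. Let $r_0=1-v^\dagger K_0^{-1}v$, which satisfies $|r_0|\le1$, and let $q\le\bar n$ be the probability that the cavity is occupied. In Appendix \ref{E} we prove, for every array and every stationary signal state,
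\begin{equation}\label{boundC}
|\delta S_{21}|\le\frac{1+|r_0|}{2}\,q+\Big(1-\frac{|r_0|^2}{2}\Big)\frac{\J}{4\Gamma}.
\end{equation}
The first term comes from the time that a photon spends in the cavity. The second comes from the memory that the array keeps afterwards, an effect also noted for cross-phase modulation in atomic media \cite{Feizpour}. It follows that
\begin{equation}\label{final}
R_{\max}\le\sup\frac{|\delta S_{21}|}{\J}\le\frac87R_{\max},
\end{equation}
where the supremum runs over all arrays and all stationary signals at given $\gamma$ and $\Gamma$. The factor $8/7$ can be replaced by one that tends to unity for $\gamma\gg\Gamma$ and for $\gamma\ll\Gamma$.

A larger array also tolerates a larger probe flux ${\cal P}$, but this does not restore Heisenberg scaling. Appendix \ref{A} shows that
\begin{equation}\label{sql}
{\cal P}|\delta S_{21}|^2\le\frac{\|X\|^2\langle\hat n^2\rangle N_e}{4\Gamma},
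\end{equation}
where $N_e$ is the mean number of excitations created by the probe, at lowest order in ${\cal P}$. Linear response requires $N_e\ll N$. At a given Stark shift $\|X\|$, the signal-to-noise ratio set by the probe shot noise thus grows at most as $\sqrt N$. This agrees with the known effect of local decoherence in spectroscopy \cite{Huelga}.

\section{Conclusions and perspectives}
\label{sec:conc}

We have extended the transmission formula of Ref.~\cite{Navez} to arbitrary signal states and to interacting qubits with a common Stark shift, and solved the crossover in coherence time in closed form. For arbitrary arrays we have obtained the exact response to one photon and its exact maximum, which is independent of the number of qubits.

Two points remain open within the model. When $X$ and $K_0$ do not commute, we have bounds but no closed formula at finite flux. We also do not know whether the factor $8/7$ in Eq.~(\ref{final}) can be replaced by unity.

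Our bounds assume the dispersive regime, a weak probe, an array initially in its ground state, and interactions that conserve excitations. They do not cover specially prepared qubit states \cite{Navez21}, counter-rotating Ising couplings \cite{Fistul} or bistable operation \cite{Navez26}. A detector of this type that exceeds them must give up one of these assumptions.

\begin{thebibliography}{99}
\bibitem{Schuster} D. I. Schuster {\it et al.}, Nature {\bf 445}, 515 (2007).
\bibitem{Wang} Z. Wang {\it et al.}, Phys. Rev. Lett. {\bf 126}, 180501 (2021).
\bibitem{Dixit} A. V. Dixit {\it et al.}, Phys. Rev. Lett. {\bf 126}, 141302 (2021).
\bibitem{Navez} P. Navez, A. G. Balanov, S. E. Savel'ev, and A. M. Zagoskin, arXiv:2205.14490.
\bibitem{Gambetta} J. Gambetta {\it et al.}, Phys. Rev. A {\bf 74}, 042318 (2006).
\bibitem{Dykman} M. I. Dykman and M. A. Krivoglaz, Sov. Phys. Solid State {\bf 29}, 210 (1987).
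\bibitem{Clerk} A. A. Clerk and D. W. Utami, Phys. Rev. A {\bf 75}, 042302 (2007).
\bibitem{Kono} S. Kono {\it et al.}, Phys. Rev. Lett. {\bf 119}, 023602 (2017).
\bibitem{Miller} B. T. Miller, L. Orr, A. Metelmann, and F. Lecocq, arXiv:2603.12312.
\bibitem{Fistul} M. V. Fistul {\it et al.}, arXiv:2111.14732.
\bibitem{Gea} J. Gea-Banacloche, Phys. Rev. A {\bf 81}, 043823 (2010).
\bibitem{Fan} B. Fan {\it et al.}, Phys. Rev. Lett. {\bf 110}, 053601 (2013).
\bibitem{Jacobs} K. Jacobs, S. Krastanov, M. Heuck, and D. R. Englund, arXiv:2307.01375.
\bibitem{Gardiner} C. W. Gardiner and P. Zoller, {\it Quantum Noise} (Springer, Berlin, 2000).
\bibitem{Kelley} P. L. Kelley and W. H. Kleiner, Phys. Rev. {\bf 136}, A316 (1964).
\bibitem{Klich} I. Klich, arXiv:cond-mat/0209642.
\bibitem{Feizpour} A. Feizpour, G. Dmochowski, and A. M. Steinberg, arXiv:1406.0245.
\bibitem{Huelga} S. F. Huelga {\it et al.}, Phys. Rev. Lett. {\bf 79}, 3865 (1997).
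\bibitem{Navez21} P. Navez, A. G. Balanov, S. E. Savel'ev, and A. M. Zagoskin, Phys. Rev. B {\bf 103}, 064503 (2021).
\bibitem{Navez26} P. Navez {\it et al.}, arXiv:2601.15101.
\bibitem{Bedard} G. B\'edard, Phys. Rev. {\bf 151}, 1038 (1966).
\bibitem{Bottcher} A. B\"ottcher, Math. Nachr. {\bf 144}, 39 (1989).
\end{thebibliography}

\appendix
\begin{widetext}

\section{Linear response and energy balance}
\label{A}

We use the interaction picture of the cavity and of the signal band of the line. Their state is then constant, and we purify it into a unit vector $\Psi$. The array obeys a master equation with the jump operators $\hat L=\sum_jv_j^*\hat\sigma_j^-$, $\sqrt{\Gamma_j}\hat\sigma^-_j$ and $\sqrt{\Gamma_{\phi,j}/2}\,\hat\sigma^z_j$.

A probe of amplitude $\epsilon$ in one port adds the Hamiltonian $i\epsilon e^{-i\omega_pt}\hat L^\dagger/\sqrt2+{\rm h.c.}$ To first order, the state is corrected by $\epsilon e^{-i\omega_pt}|\psi\rangle\langle0,\Psi|/\sqrt2+{\rm h.c.}$ Here $0$ is the ground state of the array and $\psi$ contains one excitation. On this block the dissipators act only as the damping $A$, so that
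\begin{equation}\label{psi}
\dot\psi=-[K_0+iX\hat n(t)]\psi+v\Psi,\qquad
\psi(t)=\hat O(t)\Psi,\qquad \hat O(t)=\int_{-\infty}^tdt'\,\hat U(t,t')v .
\end{equation}
The array adds $\langle\hat L\rangle/\sqrt2$ to the transmitted amplitude. With the outgoing vector $o=\Psi-v^\dagger\psi$ we obtain
\begin{equation}\label{r}
S_{21}=S_{21}^{cv}+\frac{1-r}{2},\qquad r=\langle\Psi|o\rangle,
\end{equation}
which is Eq.~(\ref{S}) for a stationary signal. Without signal $r=r_0$.

Since $A\ge vv^\dagger/2+\Gamma$, Eq.~(\ref{psi}) implies
\begin{equation}\label{energy}
\partial_t\|\psi\|^2\le\|\Psi\|^2-\|o\|^2-2\Gamma\|\psi\|^2 .
\end{equation}
This holds for every vector $\Psi$, stationary or not. Integrating gives the operator bound
\begin{equation}\label{Obound}
\|\hat O(t)\|^2\le1/(2\Gamma).
\end{equation}
Define $\psi_0=K_0^{-1}v$ and $\phi_0=(K_0^\dagger)^{-1}v$. The stationary form of Eq.~(\ref{energy}) without signal, applied to $K_0$ and to $K_0^\dagger$, gives
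\begin{equation}\label{Ebound}
\|\psi_0\|^2,\ \|\phi_0\|^2\le\E\equiv\frac{1-|r_0|^2}{2\Gamma}.
\end{equation}

Finally, the stationarity of the $N$-component vector $\langle\Psi|\psi\rangle$ gives $r-r_0=i\phi_0^\dagger X\langle\Psi|\hat n|\psi\rangle$. Therefore $|\delta S_{21}|^2\le\|X\|^2\langle\hat n^2\rangle\|\psi\|^2/(8\Gamma)$. Positivity of the density matrix requires $N_e\ge{\cal P}\|\psi\|^2/2$, where ${\cal P}=|\epsilon|^2$. This proves Eq.~(\ref{sql}).

\section{Normal ordering of the Stark phase}
\label{B}

If $X$ commutes with $K_0$, then $\hat U(t,0)=\sum_\lambda\Pi_\lambda e^{-K_0t}\hat W_\lambda(t)$, where $\hat W_\lambda$ is the time-ordered exponential of $-i\lambda\int_0^t\hat n(s)ds$. This gives Eq.~(\ref{SF}) with $F_\lambda=\langle\hat W_\lambda\rangle$. In particular $|F_\lambda|\le1$.

Let $|f_s\rangle$ be the one-photon state created by $\hat a^\dagger(s)$. By Eq.~(\ref{langevin}), $\langle f_s|f_{s'}\rangle=e^{-\gamma|s-s'|/2}$. On one-photon states $\hat n(s)=|f_s\rangle\langle f_s|$. In each term of the Dyson series, the overlaps combine into $e^{-\gamma(s-s')/2}$, where $s$ and $s'$ are the last and first times. The intermediate times sum to $e^{-i\lambda(s-s')}$. The one-photon evolution is thus
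\begin{equation}
u_t=1-i\lambda\int_0^tds\,|f_s\rangle\langle f_s|-\lambda^2\int_0^tds\int_0^sds'\,e^{-\mu(s-s')}|f_s\rangle\langle f_{s'}| .
\end{equation}
The generator of $\hat W_\lambda$ is quadratic and conserves the photon number. Hence $\hat W_\lambda$ maps the coherent state of amplitude $\alpha$ to the one of amplitude $u_t\alpha$. Its expectation in that state is $\exp\langle\alpha|(u_t-1)|\alpha\rangle$. These expectations determine the normally ordered form of an operator, which proves Eqs.~(\ref{F}) and (\ref{Theta}).

\section{Transmission for a Lorentzian signal}
\label{C}

We reduce the problem to a Riccati equation, as in Refs.~\cite{Clerk,Miller}, and then solve this equation explicitly. Related finite sums of exponentials occur in photon counting \cite{Bedard} and in Wiener--Hopf determinants with rational symbols \cite{Bottcher}.

\subsection{Riccati equation}

For chaotic light, a normally ordered average is a classical average $\mathbb E$ over the stationary Gaussian process
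\begin{equation}
d\xi=-m\xi\,dt+d{\cal W},\qquad\mathbb E|d{\cal W}|^2=\J\kappa\,dt,\qquad\dot\alpha=-\frac\gamma2\alpha+\sqrt\gamma\,\xi .
\end{equation}
Define $\alpha_e$ by $\dot\alpha_e=-\mu\alpha_e+\sqrt\gamma\,\xi$ and $\alpha_e(0)=\alpha(0)$. Then $\alpha_e(s)=\alpha(s)-i\lambda\int_0^sds'e^{-\mu(s-s')}\alpha(s')$, and Eq.~(\ref{F}) becomes $F_\lambda=\mathbb E[w]$ with $w=\exp(-i\lambda\int_0^t\alpha^*\alpha_e\,ds)$.

Let ${\bf x}_e=(\xi,\alpha_e)^T$, ${\bf x}_g=(\xi,\alpha)^T$ and $C=\mathbb E[w\,{\bf x}_e{\bf x}_g^\dagger]/F_\lambda$. The weight $w$ is Gaussian, so Wick's theorem applies to weighted averages as long as $F_\lambda\ne0$. With unit vectors $e_1,e_2$, it gives
\begin{equation}\label{riccati}
\dot F_\lambda=-i\lambda C_{22}F_\lambda,\qquad
\dot C=M_eC+CM^\dagger+\J\kappa\,e_1e_1^T-i\lambda\,Ce_2e_2^TC,
\end{equation}
where
\begin{equation}
M=\begin{pmatrix}-m&0\\ \sqrt\gamma&-\gamma/2\end{pmatrix},\qquad M_e=M-i\lambda e_2e_2^T .
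\end{equation}
The initial value is the stationary covariance $C_0$, which obeys $MC_0+C_0M^\dagger+\J\kappa\,e_1e_1^T=0$. Equation (\ref{riccati}) is solved by $C=ZV^{-1}$, where
\begin{equation}\label{linear}
\dot Z=M_eZ+\J\kappa\,e_1e_1^TV,\qquad\dot V=-M^\dagger V+i\lambda\,e_2e_2^TZ,\qquad Z(0)=C_0V(0).
\end{equation}
Since $\partial_t\ln\det V=\gamma/2+m^*+i\lambda C_{22}$, we have
\begin{equation}\label{FdetV}
F_\lambda(t)\det V(t)=e^{(\gamma/2+m^*)t}\det V(0).
\end{equation}
If $V(0)$ is invertible, the right-hand side never vanishes. By continuity neither factor on the left can reach zero, so the relation holds at all times.

\subsection{Explicit solution}

Put $f_+=(z-\gamma/2)(z-m^*)$, $f_-=(z+m)(z+\gamma/2)$ and $f_e=(z+m)(z+\mu)$, so that $p=f_+f_e+i\lambda\gamma\J\kappa$. For $k=0,1$, take as columns of the pair $(Z;V)$ the vectors
\begin{equation}\label{columns}
\oint\frac{dz}{2\pi i}\,\frac{z^kf_-e^{zt}}{p}\Big(\J\kappa(z+\mu),\ \sqrt\gamma\,\J\kappa\ ;\ f_e,\ \frac{(m^*-z)f_e}{\sqrt\gamma}\Big)^T .
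\end{equation}
The first three differential equations in (\ref{linear}) hold for the integrand itself. The fourth leaves a remainder proportional to $p$, whose contour integral vanishes.

It remains to check the initial condition. At $t=0$ the integrals are residues at infinity. We may replace $1/p$ by $1/(f_+f_e)$, and then $f_-/f_e$ by $1$ in the second component, because these steps change the integrands by $O(z^{-2})$. The initial columns are therefore
\begin{equation}
\oint\frac{dz}{2\pi i}\,\frac{z^k}{f_+}\Big(\J\kappa(z+\gamma/2),\ \sqrt\gamma\,\J\kappa\ ;\ f_-,\ \frac{(m^*-z)f_-}{\sqrt\gamma}\Big)^T ,
\end{equation}
and they do not depend on $\lambda$. For $\lambda=0$, the solution (\ref{columns}) contains only the growing exponentials $e^{\gamma t/2}$ and $e^{m^*t}$. In that case $\rho=Z-C_0V$ obeys $\dot\rho=M\rho$, all of whose solutions decay. Hence $\rho=0$, and $Z(0)=C_0V(0)$ for every $\lambda$.

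The first row of $V$ is $(Y,\dot Y)$, with $Y$ given by Eq.~(\ref{Y}), and $\sqrt\gamma\det V=\dot Y^2-Y\ddot Y$. At $t=0$, the residues at the two zeros of $f_+$ give
\begin{equation}
\dot Y^2-Y\ddot Y=f_-(\gamma/2)f_-(m^*)=2\gamma\kappa|m+\gamma/2|^2\equiv{\cal N}.
\end{equation}
Equation (\ref{closed}) now follows from Eq.~(\ref{FdetV}).

On the imaginary axis $z=-i\nu$,
\begin{equation}
\re\frac{p}{f_+f_e}=1+\frac{\lambda^2\gamma^2\J\kappa}{2(\nu^2+\gamma^2/4)[(\nu-\lambda)^2+\gamma^2/4][(\nu-\delta)^2+\kappa^2]}\ge1 .
\end{equation}
No root crosses this axis as $\J$ grows from zero, so two roots stay in each half-plane. The numerator in Eq.~(\ref{Y}) has no zero in the right half-plane. The dominant term of $\dot Y^2-Y\ddot Y$ is thus a nonzero multiple of $e^{(z_1+z_2)t}$, which proves Eq.~(\ref{Lambda}).

\subsection{Resolved lines}

Let $p_3$ be the left-hand side of Eq.~(\ref{cubic}). For $\lambda\to\infty$, three roots of $p$ tend to those of $p_3$. Their contribution to $Y$ tends to
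\begin{equation}
y(t)=\oint\frac{dz}{2\pi i}\,\frac{(z+m)^2(z+\gamma/2)}{p_3(z)}\,e^{zt}.
\end{equation}
The fourth root is $-\mu+O(\lambda^{-2})$, and it contributes $-\gamma\J\kappa\lambda^{-2}e^{-\mu t}$ at leading order. This term survives only in $\ddot Y$. With $d=\dot y^2-y\ddot y$, we get $\dot Y^2-Y\ddot Y=d-\gamma\J\kappa\,y\,e^{-\mu t}+o(1)$. Expanding the inverse gives
\begin{equation}\label{Fn}
F^{(n)}(t)=\frac{{\cal N}e^{(\gamma/2+m^*)t}}{d(t)}\,\varrho(t)^n,\qquad\varrho(t)=\frac{\gamma\J\kappa\,y(t)\,e^{-\gamma t/2}}{d(t)} .
\end{equation}
At $t=0$ we have $y=2\kappa+\gamma$ and $d={\cal N}(1+\bar n)$. Thus $\varrho(0)=\bar n/(1+\bar n)$, which gives the weights quoted in the text.

The expansion converges at all times. Indeed, for $t>0$ the bound $|F_\lambda|\le1$ holds for every phase of $e^{-i\lambda t}$, which excludes $|\varrho|=1$. By continuity $|\varrho|<1$. The same bound allows us to take the limit under the integral in Eq.~(\ref{SF}).

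On the imaginary axis, $p_3=(\gamma/2+i\nu)[(\nu-\delta)^2+\kappa^2]+\gamma\J\kappa$ has a positive real part. As for $\J=0$, exactly two roots therefore lie in the right half-plane. At long times $d$ grows with the exponent $z_1+z_2$, and the envelope of $y$ with the exponent $\re z_1$. Using $z_1+z_2+z_3=\gamma/2+m^*-m$, we obtain Eq.~(\ref{widths}).

For $\delta=0$ and $(1+\bar n)\kappa\ll\gamma$, the roots are $z_2\simeq-z_3\simeq\sqrt{\kappa^2+\bar n\gamma\kappa}$. For $\kappa\gg(1+\bar n)\gamma$, they are $z_2\simeq(\bar n+1/2)\gamma$ and $z_3\simeq-\kappa-\bar n\gamma/2$. These give the middle rows of Table \ref{tab}.

\section{Response of an arbitrary array to one photon}
\label{D}

\subsection{Responsivity}

We sum the Dyson series on one-photon states as in Appendix \ref{B}, now with matrices. The average of $\hat U(t,0)-e^{-K_0t}$ in such a state is
\begin{equation}\label{dyson}
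-i\int_0^t\!ds\,e^{-K_0(t-s)}Xe^{-K_0s}\langle\hat n(s)\rangle
-\int_0^t\!ds\int_0^s\!ds'\,e^{-K_0(t-s)}Xe^{-(K_0+iX+\gamma/2)(s-s')}Xe^{-K_0s'}\langle\hat a^\dagger(s)\hat a(s')\rangle .
\end{equation}

The same expression gives the first order for a stationary signal attenuated by a factor $\eta\to0$. To see this, let $\hat N_t$ count the photons in the cavity at time $0$ and in the input $\hat b$ during $(0,t)$. Its mean is $\bar n+\J t/2$. The operator $\hat U(t,0)$ conserves $\hat N_t$, equals $e^{-K_0t}$ for $N_t=0$, and has a norm at most $e^{-\Gamma t}$. After attenuation, the sectors with $N_t\ge2$ contain on average $\eta\langle\hat N_t[1-(1-\eta)^{\hat N_t-1}]\rangle=o(\eta)$ photons, where the average is in the original state. The whole correction to $\langle\hat U\rangle$ is bounded by $2\eta\langle\hat N_t\rangle e^{-\Gamma t}$, so the limit commutes with the time integral.

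For a stationary signal,
\begin{equation}
\langle\hat a^\dagger(s)\hat a(s')\rangle=\J\int d\nu\,\frac{\gamma\,{\cal S}(\nu)}{2|\zeta|^2}\,e^{i\nu(s-s')} .
\end{equation}
For a single-photon pulse, the integral of this correlation over a common shift of $s$ and $s'$ is the same expression with $\J$ replaced by $1$. We integrate Eq.~(\ref{dyson}) over $t$ and use
\begin{equation}
-iX-XGX=KGK-K,\qquad G=(K+iX)^{-1}.
\end{equation}
This proves Eqs.~(\ref{weak}) and (\ref{R}), and the statement on the pulse area.

\subsection{Bound at any coupling}

Let $w=GK\psi_0=G(v+\zeta\psi_0)$. Then
\begin{equation}
\R=-\frac{\gamma D}{4|\zeta|^2},\qquad D=(v^\dagger+\zeta\phi_0^\dagger)(\psi_0-w).
\end{equation}
We introduce the outgoing amplitudes $o_1=1-v^\dagger w$ and $o_2=(\zeta\psi_0-\gamma w)/\sqrt\gamma$. The real part of $w^\dagger(K+iX)w=w^\dagger(v+\zeta\psi_0)$ gives $2\re w^\dagger(v+\zeta\psi_0)\ge|v^\dagger w|^2+\gamma\|w\|^2$. With Eq.~(\ref{Ebound}), it follows that
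\begin{equation}
|o_1|^2+\|o_2\|^2\le1+|\zeta|^2\E/\gamma .
\end{equation}
Since $\zeta(\gamma-\zeta)=|\zeta|^2$, we can write
\begin{equation}
D=\Big(o_1+\frac{\zeta}{\sqrt\gamma}\,\phi_0^\dagger o_2\Big)-r_0+\frac{|\zeta|^2}{\gamma}\,\phi_0^\dagger\psi_0 .
\end{equation}
By the Cauchy--Schwarz inequality, the bracket is at most $1+|\zeta|^2\E/\gamma$ in modulus. The last term is at most $|\zeta|^2\E/\gamma$. As $|\zeta|\ge\gamma/2$,
\begin{equation}\label{Rr0}
|\R|\le\frac{1+|r_0|}{\gamma}+\frac{1-|r_0|^2}{4\Gamma}.
\end{equation}
The right-hand side is largest at $|r_0|=\min(1,2\Gamma/\gamma)$, where it equals $R_{\max}$.

One resonant qubit has $r_0=(2\Gamma-\Gamma_P)/(2\Gamma+\Gamma_P)$ and $R_1=(1-r_0)/\gamma+(1-r_0^2)/(4\Gamma)$. For $\Gamma_P\ge2\Gamma$ this coincides with the right-hand side of Eq.~(\ref{Rr0}), which proves sharpness.

\subsection{Bound at fixed coupling}

Let $B=A+\gamma/2$ be the Hermitian part of $K$ and of $K+iX$. The Cayley transform gives $G=\frac12B^{-1/2}(1+W)B^{-1/2}$ with $W$ unitary. Hence
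\begin{equation}
KGK-K=\tfrac12KB^{-1/2}WB^{-1/2}K-\tfrac12KB^{-1}K^\dagger .
\end{equation}
We have $KB^{-1}K^\dagger=K^\dagger B^{-1}K$, so both terms obey the same Cauchy--Schwarz estimate, and
\begin{equation}\label{uu}
|\R|\le\frac\gamma4\,\|B^{-1/2}u\|\,\|B^{-1/2}u'\|,\qquad u=\frac v\zeta+\psi_0,\qquad u'=\frac{v}{\zeta^*}+\phi_0 .
\end{equation}
Put $\beta=\Gamma+\gamma/2$, $\sigma=2\beta+\Gamma_P$ and $x=v^\dagger\psi_0=1-r_0$. From $B\ge\beta+vv^\dagger/2$ we get $\beta B^{-1}\le1-vv^\dagger/\sigma$. Equation (\ref{Ebound}) reads $\|\psi_0\|^2\le(2\re x-|x|^2)/(2\Gamma)$. Therefore
\begin{equation}
\beta\|B^{-1/2}u\|^2\le\frac{2\beta}{\sigma}\Big(\frac{\Gamma_P}{|\zeta|^2}+2\re\frac{x}{\zeta^*}\Big)+\frac{2\re x-|x|^2}{2\Gamma}-\frac{|x|^2}{\sigma}\le\Phi(|x|),
\end{equation}
where
\begin{equation}
\Phi(x)=\frac{8\beta}{\sigma}\Big(\frac{\Gamma_P}{\gamma^2}+\frac x\gamma\Big)+\frac{2x-x^2}{2\Gamma}-\frac{x^2}{\sigma}.
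\end{equation}
The same bound holds for $u'$.

The inequality $|x|^2\le\Gamma_P\|\psi_0\|^2$ implies $|x|\le x_1=2\Gamma_P/(\Gamma_P+2\Gamma)$. For $\Gamma_P\le2\Gamma$ we have $x_1\le1$. On the interval $[0,1]$, $\Phi'\ge(8\beta/\gamma-2)/\sigma>0$. Thus $|\R|\le\gamma\Phi(x_1)/(4\beta)$.

To evaluate this number, take one resonant qubit and $\nu=0$. Then $x=x_1$ and every inequality after Eq.~(\ref{uu}) is an equality. Direct substitution gives $\gamma\|B^{-1/2}u\|^2/4=R_1(\Gamma_P)$, which proves Eq.~(\ref{boundA}).

\section{Bound for an arbitrary signal state}
\label{E}

\subsection{Balance equations for the empty and the occupied cavity}

Let $\hat P(t)=\,:\!e^{-\hat n(t)}\!:$ be the projector on the empty cavity and $\hat Q=1-\hat P$, so that $q=\|\hat Q\Psi\|^2$. Differentiating in normal order with Eq.~(\ref{langevin}) gives
\begin{equation}
\partial_t\hat P=\gamma\,\hat a^\dagger\hat P\hat a-\sqrt\gamma\,(\hat b^\dagger\hat P\hat a+\hat a^\dagger\hat P\hat b)
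=(\hat b-\sqrt\gamma\,\hat a)^\dagger\hat P\,(\hat b-\sqrt\gamma\,\hat a)-\hat b^\dagger\hat P\,\hat b .
\end{equation}
Here $\hat b(t)$ is the field about to arrive. It commutes with $\hat n(s)$ for $s<t$, and hence with $\hat O(t)$.

For $\varphi=\Psi$ or $\psi$, define $\varphi_{\rm in}=\hat P\hat b\,\varphi$ and $\varphi_{\rm out}=\hat P(\hat b-\sqrt\gamma\,\hat a)\varphi$. These vectors describe a photon reaching the empty cavity and a photon leaving the cavity empty. Then
\begin{equation}\label{ito}
\partial_t\langle\varphi|\hat P|\varphi'\rangle=\langle\dot\varphi|\hat P|\varphi'\rangle+\langle\varphi|\hat P|\dot\varphi'\rangle+\langle\varphi_{\rm out}|\varphi'_{\rm out}\rangle-\langle\varphi_{\rm in}|\varphi'_{\rm in}\rangle .
\end{equation}
For a stationary signal the left-hand side vanishes. We use this relation three times.

First, $\varphi=\varphi'=\Psi$ gives
\begin{equation}\label{E1}
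\|\Psi_{\rm out}\|^2=\|\Psi_{\rm in}\|^2\le\|\hat b\Psi\|^2=\J/2 .
\end{equation}

Second, take $\varphi=\Psi$ and $\varphi'=\psi$. The Stark term drops out because $\hat P\hat n=0$, and
\begin{equation}
K_0\langle\Psi|\hat P|\psi\rangle=(1-q)v+\langle\Psi_{\rm out}|\psi_{\rm out}\rangle-\langle\Psi_{\rm in}|\psi_{\rm in}\rangle .
\end{equation}
We multiply by $\phi_0^\dagger=v^\dagger K_0^{-1}$ and insert the result in $r=\langle\Psi|\hat Q|o\rangle+(1-q)-v^\dagger\langle\Psi|\hat P|\psi\rangle$. This yields the exact identity
\begin{equation}\label{E2}
r-r_0=\langle\hat Q\Psi|\hat Qo\rangle-q\,r_0-\langle\phi_0\otimes\Psi_{\rm out}|\psi_{\rm out}\rangle+\langle\phi_0\otimes\Psi_{\rm in}|\psi_{\rm in}\rangle .
\end{equation}

Third, we apply Eq.~(\ref{ito}) to $\|\hat Q\psi\|^2=\|\psi\|^2-\|\hat P\psi\|^2$. Since $\hat Q$ commutes with $\hat n$, the argument that led to Eq.~(\ref{energy}) gives $2\re\langle\psi|\hat Q|\dot\psi\rangle\le q-\|\hat Qo\|^2$. Hence
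\begin{equation}\label{E3}
\|\hat Qo\|^2+\|\psi_{\rm out}\|^2\le q+\|\psi_{\rm in}\|^2 .
\end{equation}

\subsection{Completion of the bound}

The only unknown left is $\|\psi_{\rm in}\|^2$, the excitation stored in the array when a photon arrives. It is correlated with the earlier photons, but it is controlled by Eq.~(\ref{Obound}), which holds for the conditional vector $\hat b(t)\Psi$ as well:
\begin{equation}\label{E4}
\|\psi_{\rm in}\|^2=\|\hat P\,\hat O(t)\,\hat b(t)\Psi\|^2\le\frac{\J}{4\Gamma}.
\end{equation}
We bound each scalar product in Eq.~(\ref{E2}) by half the sum of the two squared norms. Equations (\ref{Ebound}), (\ref{E1}) and (\ref{E3}) then give
\begin{equation}
|r-r_0|\le(1+|r_0|)\,q+\frac{\J\E}{2}+\|\psi_{\rm in}\|^2 .
\end{equation}
With Eq.~(\ref{E4}) and $|\delta S_{21}|=|r-r_0|/2$, this is Eq.~(\ref{boundC}). The proof is unchanged if $X\hat n$ is replaced by any Hermitian matrix function of $\hat n$ that vanishes at $n=0$. It therefore also covers nonlinear Stark shifts.

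Finally we use $q\le2\J/\gamma$, put $k=4\Gamma/\gamma$ and maximize over $|r_0|\le1$:
\begin{equation}
\frac{4\Gamma|\delta S_{21}|}{\J}\le
\begin{cases}1+k+k^2/2,&k\le1,\\ 2k+1/2,&k\ge1,\end{cases}
\qquad\text{while}\qquad
4\Gamma R_{\max}=
\begin{cases}(1+k/2)^2,&k\le2,\\ 2k,&k\ge2.\end{cases}
\end{equation}
The ratio of these two functions is at most $10/9$ for $k\le1$ and at most $9/8$ for $k\ge2$. Between these values its maximum is $8/7$, reached at $k=3/2$. The ratio tends to one for $k\to0$ and for $k\to\infty$. The lower bound in Eq.~(\ref{final}) follows from one qubit and a weak resonant signal.

\end{widetext}
\end{document}
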